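\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uc}{\underline{c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Long Time Uniqueness]{Long Time Uniqueness Results for Nonlocal and Non-monotone Geometric Equations with a Curvature Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniqueness on arbitrarily long time intervals for weak solutions of nonlocal and non-monotone level set equations with an isotropic or anisotropic mean curvature term. Barles, Ley and Mitake obtained uniqueness for a short time. We remove the restriction on time when the driving force keeps a strict sign on the front and is large compared with the coefficient of the curvature. The initial data are the same as theirs, the force is only Lipschitz continuous in space and measurable in time, and the front may become singular and change topology. The proof rests on a transversality estimate in space-time. We give applications to dislocation dynamics, to a FitzHugh--Nagumo type system and to volume-dependent velocities, and we show that the sign condition alone does not imply uniqueness.
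\end{abstract}

\maketitle

\section{Introduction}

We study compact fronts $\Gamma_t=\partial\Omega_t\subset\R^N$, $N\ge2$, whose outward normal velocity is
\begin{equation}\label{law}
V=M(n)\bigl(c[\one_{\overline\Omega}](x,t)-\gamma H\bigr)\quad\text{on }\Gamma_t.
\end{equation}
Here $n$ is the outer normal, $M$ is a mobility, $H$ is a possibly anisotropic mean curvature and $\gamma\ge0$. The force $c[\one_{\overline\Omega}]$ depends on the whole of $\Omega_t$, and possibly on its past. The level set approach \cite{ES,G} leads to the problem
\begin{equation}\label{NL}
\left\{\begin{aligned}
&u_t=c[\one_{\{u\ge0\}}](x,t)\,\psi(Du)+\gamma\tr\bigl(A(Du)D^2u\bigr)&&\text{in }\R^N\times(0,T),\\
&u(\cdot,0)=u_0&&\text{in }\R^N.
\end{aligned}\right.
\end{equation}
In the isotropic case, $\psi(p)=|p|$ and $A(p)=I-p\otimes p/|p|^2$.

There are three standard examples. In dislocation dynamics, $c[\chi]=c_0*\chi+c_1$ with a kernel $c_0$ that changes sign. In the sharp interface limit of the FitzHugh--Nagumo system, $c[\chi]=\alpha(v)$, where $v$ solves a heat equation whose source depends on $\chi$. In the third example, $c[\chi]=\beta(\int\chi\,dx)$ depends on the enclosed volume. In general none of these motions preserves inclusions, so \eqref{NL} has no comparison principle.

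Weak solutions exist globally in time \cite{GGI,SS,BCLM1,BCLM3}. When $\gamma=0$, global uniqueness is known for positive forces \cite{ACM,BL,BCLM1,BCLM2}, and it can fail when the force changes sign \cite{BCLM1}. When $\gamma>0$, short time results for dislocations are given in \cite{F,FM}. The general result is the main theorem of Barles, Ley and Mitake \cite{BLM}: if $u_0$ increases along a vector field near its zero set, then weak solutions are classical and unique on some interval $[0,\bar t\,]$. The long time results known to us for $\gamma>0$ concern volume-dependent forces and shapes which rule out changes of topology. Star-shaped sets are treated in \cite[Section 5.3]{BLM} for small $\gamma$, and sets with a reflection property are treated by Kim and Kwon \cite{KK}.

The obstruction is fattening. Bellettini and Paolini \cite{BP} showed that a smooth front can develop an interior even when $c\equiv1$. Because of this example, it is observed in \cite{BLM} that positivity of the force cannot by itself give global estimates.

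We show that positivity does suffice once it is quantitative. Suppose that the force is $L$-Lipschitz in space and lies between $\uc>0$ and a fixed multiple of $\uc$. Our main result, Theorem \ref{main}, gives existence, uniqueness and non-fattening on all of $[0,T]$ under a condition of the form
\begin{equation}\label{informal}
\gamma L\le\ep_*\uc^2,\qquad \gamma\le\ep_*\uc\,\ell_0,
\end{equation}
where $\ell_0$ is a length determined by $u_0$. The constant $\ep_*>0$ does not depend on $T$, nor on the Lipschitz constant of $\chi\mapsto c[\chi]$. Every initial datum of \cite{BLM} is allowed, so components may merge and holes may close. Negative forces are covered as well. For the law \eqref{law} with $\gamma>0$, the force may even change sign: a solution stays unique as long as the force exceeds $\uc$ near its own front. Proposition \ref{counter} shows that a condition such as \eqref{informal} is needed.

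Our operators are less general than those of \cite{BLM}. We require $\psi$ to be convex and $A(p)$ to be nondegenerate on $p^\perp$, and the variables $(x,t)$ and the nonlocal term enter only through the force. Outside this setting, or when the force vanishes on the front, we do not improve on \cite{BLM}.

We now explain the method. In \cite{BLM} the front is shown to remain transversal to a fixed vector field $\nu(x)$. This cannot survive a collision of two fronts. We use instead the space-time field $a(t)\partial_t+\nu\cdot D$, where $a(0)=0$ and $a$ grows exponentially, and prove an estimate of the form
\begin{equation}\label{idea}
a(t)u_t+\nu\cdot Du\ge|\partial_su|+\eta e^{\kappa t}|Du|.
\end{equation}
Here $\partial_su$ is a normalized derivative of the solution with respect to the data. The left-hand side is a derivative of a bounded function. Hence an integration by parts gives $L^1$ stability of the fronts, and no information on their regularity is needed.

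The main difficulty is that the equation for $u_t$ contains $c_t$, which we do not control. We exchange $c_t$ for the tangential divergence of a bounded field, and treat that term by integral estimates on the front.

Several ingredients come from earlier work. Combining spatial deformations with time shifts to exclude fattening goes back to \cite{BSS}; see also \cite{HW}. Time-integrated measure estimates for expanding fronts were used for $\gamma=0$ in \cite{BCLM2}. The first inequality in \eqref{informal} has the form of the coercivity condition of Lions and Souganidis \cite{LS}, which yields Lipschitz bounds for local equations with time-independent forces; see also \cite{Fe,JKMT}. The approximation by graphs is that of Evans and Spruck \cite{ES}. Stampacchia's iteration was combined with the Michael--Simon inequality on moving hypersurfaces by Huisken \cite{Hu}.

\medskip
Section 2 proves \eqref{idea} for smooth graphs. Section 3 deduces stability and non-fattening for local level set equations. Section 4 contains the uniqueness theorem, and Section 5 contains the applications and the counterexample. Two auxiliary lemmas are proved in the Appendix.

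\medskip\noindent
{\bf Notations.} We write $\Pi_p=I-p\otimes p/|p|^2$ and $X:Y=\tr(XY)$ for symmetric matrices, with norm $|X|=(X:X)^{1/2}$. The Lebesgue measure of a set $E$ is $|E|$, and $\cH^N$ is the Hausdorff measure. The heat kernel is $G(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. A function is \emph{regular} if it is smooth and bounded and each of its derivatives is bounded.

\section{Transversality Estimate for Smooth Graphs}

We fix $\Lambda\ge1$ and use the following assumptions throughout the paper.
\begin{itemize}
\item[(A1)] $\psi$ is convex and positively homogeneous of degree $1$, and $\Lambda^{-1}|p|\le\psi(p)\le\Lambda|p|$.
\item[(A2)] $A(p)$ is a symmetric matrix, positively homogeneous of degree $0$ in $p\ne0$ and $\Lambda$-Lipschitz on the unit sphere, and $\Lambda^{-1}\Pi_p\le A(p)\le\Lambda\Pi_p$.
\end{itemize}
In particular, $|D\psi|\le\Lambda$ and $A(p)p=0$.

In this section we work in $\R^{N+1}$, with points $X=(x,z)$. Functions of $(x,t)$ are regarded as functions of $(X,t)$. Let $\Psi$ and $\cA$ be smooth on $\R^{N+1}\setminus\{0\}$ and satisfy (A1), (A2) in dimension $N+1$. We consider solutions of
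\begin{equation}\label{graph}
U_t=c(x,t)\Psi(DU)+\gamma\cA(DU):D^2U,\qquad U(X,t)=v(x,t)-\varrho z,
\end{equation}
on $[0,T]$, where $\gamma,\varrho>0$ and $c,v$ are regular. The linearized operator is
\begin{gather*}
\cL g=g_t-\gamma\cA(DU):D^2g-B\cdot Dg,\\
B_k=c\Psi_{p_k}(DU)+\gamma\cA_{p_k}(DU):D^2U.
\end{gather*}

\begin{thm}[Preservation of Transversality]\label{trans}
For each $\eta\in(0,1]$ there exist $K\ge1$ and $\ep_0>0$, depending only on $N,\Lambda,\eta$, with the following property. Let $U$ solve \eqref{graph}, let $\nu:\R^N\to\R^{N+1}$ be regular, and let $\uc,\omega>0$ satisfy $\gamma\omega\le\ep_0\uc$ and
\[
\uc\le c\le\Lambda\uc,\quad|Dc|\le\omega\uc,\quad|\nu|\le2,\quad|D\nu|\le\omega,\quad|D^2\nu|\le\omega^2.
\]
Let $g,h$ be regular functions of $(x,t)$ with
\[
\cL g=h\Psi(DU),\qquad\Lambda\int_0^T\|h(\cdot,t)\|_\infty\,dt\le\eta.
\]
If $\nu\cdot DU\ge|g|+3\eta|DU|$ at $t=0$, then
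\begin{equation}\label{transineq}
a(t)U_t+\nu\cdot DU\ge|g|+\eta e^{\kappa t}|DU|\quad\text{for all }t\in[0,T],
\end{equation}
where $\kappa=K\omega\uc$ and $a(t)=5\Lambda\eta(e^{\kappa t}-1)/\uc$.
\end{thm}

\begin{rem}
Once $\eta e^{\kappa t}\ge4$, inequality \eqref{transineq} gives $U_t\ge\uc|DU|/(10\Lambda)$. Thus the front advances at a definite speed after an initial layer, however large its initial curvature.
\end{rem}

We first record some identities. Set
\[
W=|DU|,\quad\xi=DU/W,\quad\nabla=\Pi_\xi D,\quad S=W^{-1}\Pi_\xi D^2U\,\Pi_\xi,\quad m=\Psi(\xi).
\]
Then $\xi$ is a unit normal to the graph $\Sigma_t=\{U(\cdot,t)=0\}$, and $S=\nabla\xi$ is its second fundamental form. The graph moves with velocity $-V\xi$, where
\[
V=U_t/W=cm+\gamma\cA:S.
\]
We write $\partial^\circ=\partial_t-V\xi\cdot D$ for the derivative along this motion, and $\Div_\Sigma E=\sum_i\nabla_iE_i$. Since $m$ and $\cA$ are functions of $\xi$, we have $|\nabla m|+|\nabla\cA|\le C|S|$.

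\begin{lem}\label{ident}
Let $\gamma=1$ and $|c|\le\Lambda$. There is a vector field $Y$ with $|Y|\le C(N,\Lambda)(1+|S|)$ such that the operator
\[
\cM\phi=\partial^\circ\phi-\Div_\Sigma(\cA\nabla\phi)+Y\cdot\nabla\phi
\]
satisfies, for all functions $\phi,g$ of class $C^2$ in $X$ and $C^1$ in $t$,
\begin{equation}\label{product}
\cL(\phi g)=\phi\cL g+g\cM\phi-2W\cA\nabla(g/W)\cdot\nabla\phi.
\end{equation}
Moreover, for every $F$ which is smooth off the origin and positively homogeneous of degree $1$,
\begin{gather}
\cL U_t=c_tmW,\qquad\cL U_{X_k}=c_{X_k}mW,\label{deriv}\\
W^{-1}\cL\bigl(F(DU)\bigr)=m\,DF(\xi)\cdot Dc-\tr\bigl(\cA\,S\,D^2F(\xi)\,S\bigr).\label{chain}
\end{gather}
\end{lem}

\begin{proof}
Differentiating \eqref{graph} gives \eqref{deriv}. The chain rule then gives \eqref{chain}, because both $\cA$ and $D^2F(DU)=W^{-1}D^2F(\xi)$ annihilate $\xi$.

To prove \eqref{product}, write
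\[
D^2U=WS+\xi\otimes\nabla W+\nabla W\otimes\xi+(\xi\cdot DW)\,\xi\otimes\xi.
\]
Differentiating $\cA(p)p=0$ shows that $\cA_{p_k}(DU)\xi$ is the $k$-th column of $-\cA/W$. Therefore
\[
B=cD\Psi(\xi)+B'-2W^{-1}\cA\nabla W,\qquad B'_k=\cA_{p_k}(\xi):S.
\]
By homogeneity, $B'\cdot\xi=0$. Insert this expression for $B$ in
\[
\cL(\phi g)=\phi\cL g+g\cL\phi-2\cA\nabla g\cdot\nabla\phi.
\]
We obtain \eqref{product} with $\cM\phi=\phi_t-\cA:D^2\phi-(cD\Psi(\xi)+B')\cdot D\phi$.

It remains to put $\cM$ in the stated form. We have
\[
\Div_\Sigma(\cA\nabla\phi)=\cA:D^2\phi+B''\cdot D\phi,\qquad B''_k=\sum_i\nabla_i\cA_{ik}.
\]
From $\cA\xi=0$ we get $B''\cdot\xi=-\cA:S$. The normal component of $B''-cD\Psi(\xi)-B'$ is therefore $-\cA:S-cm=-V$. We take $Y$ to be its tangential component.
\end{proof}

We also use the Michael--Simon inequality \cite{MS}. If $\Sigma\subset\R^{N+1}$ is a smooth hypersurface, $\phi\ge0$ is Lipschitz with compact support in $\Sigma$, and $q=N/(N-1)$, then
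\begin{equation}\label{MS}
\Bigl(\int_\Sigma\phi^q\,d\cH^N\Bigr)^{1/q}\le C(N)\int_\Sigma\bigl(|\nabla\phi|+|\tr S|\,\phi\bigr)\,d\cH^N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{trans}]
\emph{1. Normalization.} Use the variables $\uc X/\gamma$ and $\uc^2t/\gamma$, and replace $c,g,h$ by $c/\uc$, $\gamma g/\uc$, $\gamma h/\uc^2$. The statement is invariant under this change. We may therefore assume that
\[
\gamma=\uc=1,\qquad\omega=\ep\le\ep_0,\qquad\ep\le\kappa=K\ep\le1.
\]
We shall choose $\lambda\in(0,\eta]$, then $K$, and then $\ep_0$. The constants $C,C_0,C_1,\dots$ depend only on $N,\Lambda,\eta$, and not on these choices. Set
\begin{gather*}
Q=U_t-(c-1)\Psi(DU)=W(m+\cA:S),\\
b(t)=3\eta e^{\kappa t}-\Lambda\int_0^t\|h(\cdot,s)\|_\infty\,ds,\\
J^\pm=aQ+\nu\cdot DU\pm g-bW,\qquad f^\pm=e^{-\kappa t}J^\pm/W.
\end{gather*}
Then $2\eta\le e^{-\kappa t}b\le3\eta$. The function $\tilde a=e^{-\kappa t}a$ is nondecreasing, with values in $[0,5\Lambda\eta]$.

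The functions $f^\pm$ do not depend on $z$, are nonnegative at $t=0$, and have bounded time derivatives. Let $\tau\in(0,T]$ be the largest time such that $f^\pm\ge-\lambda\kappa$ on $[0,\tau]$. Since $Q\le U_t$ and $\lambda\kappa\le\eta$, inequality \eqref{transineq} holds on $[0,\tau]$. It suffices to prove that $f^\pm\ge-\lambda\kappa/2$ on $[0,\tau]$, since this forces $\tau=T$. We fix a sign and write $f,J$ for $f^\pm,J^\pm$.

\smallskip
\emph{2. A differential inequality.} By \eqref{product} and \eqref{deriv},
\[
W^{-1}\cL Q=c_tm-(c-1)W^{-1}\cL\bigl(\Psi(DU)\bigr)-m\cM c+2\cA\nabla m\cdot\nabla c.
\]
The term $c_tm$ cancels the time derivative in $m\cM c$. Since $\Psi$ is convex, \eqref{chain} gives $W^{-1}\cL(\Psi(DU))\le C\ep$. As $1\le c\le\Lambda$, it follows that
\begin{equation}\label{LQ}
W^{-1}\cL Q\ge\Div_\Sigma(m\cA\nabla c)-C\ep(1+|S|).
\end{equation}
Next apply \eqref{product} to each product $\nu_kU_{X_k}$, and apply \eqref{chain} to $F(p)=|p|$. This gives
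\begin{equation}\label{LW}
\begin{gathered}
W^{-1}|\cL(\nu\cdot DU)|\le C\ep(1+|S|),\\
\Lambda^{-1}|S|^2-C\ep\le-W^{-1}\cL W\le C(\ep+|S|^2).
\end{gathered}
\end{equation}
Our choice of $a$ and $b$ ensures that
\[
a'm\pm hm-b'\ge2\eta\kappa e^{\kappa t},\qquad a'|\cA:S|\le C\kappa e^{\kappa t}|S|.
\]
Put $\theta=\eta/\Lambda$ and $E=\tilde a\,m\cA\nabla c$. The field $E$ is tangential and $|E|\le C\ep$. Combining the last display with \eqref{LQ} and \eqref{LW}, we get
\[
e^{-\kappa t}W^{-1}\cL J\ge\Div_\Sigma E+2\theta(\kappa+|S|^2)-C\ep-C\kappa|S|.
\]
By \eqref{product}, the left-hand side equals $\cM f+f(\kappa+W^{-1}\cL W)$. Where $|f|\le\kappa$, the second term is bounded by $C\kappa(\kappa+|S|^2)$. Also $\ep=\kappa/K$ and $\kappa|S|\le\sqrt\kappa\,(\kappa+|S|^2)$. Hence there is $C_0$ such that, if
\begin{equation}\label{choice}
C_0(K^{-1}+\sqrt\kappa\,)\le\theta,
\end{equation}
then
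\begin{equation}\label{super}
\cM f\ge\Div_\Sigma E+\theta(\kappa+|S|^2)\quad\text{where }|f|\le\kappa.
\end{equation}

\smallskip
\emph{3. An area bound.} Let $X_0\in\R^{N+1}$, and let $I\subset[0,\tau]$ be a closed interval of length at most $1$. We claim that
\begin{equation}\label{area}
\int_I\cH^N\bigl(\Sigma_t\cap B(X_0,1)\bigr)\,dt\le C.
\end{equation}
Take a smooth $\phi(X)$ supported in $B(X_0,2)$, with $0\le\phi\le1$, $|D\phi|\le2$ and $\phi=1$ on $B(X_0,1)$. On $[0,\tau]$, inequality \eqref{transineq} gives $\eta\le\tilde aV+e^{-\kappa t}\nu\cdot\xi$. Thus
\[
\eta\int_{\Sigma_t}\phi\,d\cH^N\le\tilde a\,\frac{d}{dt}\int_{\{U>0\}}\phi\,dX-e^{-\kappa t}\int_{\{U>0\}}\Div(\phi\nu)\,dX.
\]
Both volume integrals are bounded by $C$, and $\tilde a$ is bounded and monotone. An integration by parts on $I$ proves \eqref{area}.

For $k\ge0$, define
\[
\mu(k)=\sup_{X_0,I}\int_I\cH^N\bigl(\Sigma_t\cap B(X_0,1)\cap\{f<-k\}\bigr)\,dt.
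\]
By \eqref{area}, $\mu(0)\le C$.

\smallskip
\emph{4. An energy estimate.} Fix $X_0$, $I$ and $k$, and let $t_0=\max I$. For $t\le t_0$, set
\[
w=(-f-k)_+,\qquad\zeta=\exp\bigl(t-t_0-\sqrt{1+|X-X_0|^2}\,\bigr).
\]
Then $0\le w\le\lambda\kappa$ and $w(\cdot,0)=0$, and \eqref{super} holds where $w>0$. Also $|D\zeta|\le\zeta=\zeta_t$. Since $v$ is regular, the decay of $\zeta$ justifies the integrations by parts below and the use of \eqref{MS}.

The first variation of area gives
\[
\frac{d}{dt}\int_{\Sigma_t}w^2\zeta^2=\int_{\Sigma_t}\bigl(-2w\zeta^2\partial^\circ f+w^2\partial^\circ(\zeta^2)-V(\tr S)\,w^2\zeta^2\bigr).
\]
The last two terms of the integrand are at most $C(1+|S|^2)w^2\zeta^2$. For the first term we use \eqref{super} and integrate by parts. Since $\cA\nabla f+E$ is tangential, its integral is at most
\[
\int_{\Sigma_t}\Bigl(2\nabla(w\zeta^2)\cdot(E-\cA\nabla w)+2|Y|\,w|\nabla w|\zeta^2-2\theta(\kappa+|S|^2)w\zeta^2\Bigr).
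\]
Young's inequality now yields
\begin{multline*}
\frac{d}{dt}\int_{\Sigma_t}w^2\zeta^2+\int_{\Sigma_t}\bigl(\Lambda^{-1}|\nabla w|^2+2\theta(\kappa+|S|^2)w\bigr)\zeta^2\\
\le C_1\int_{\Sigma_t}(1+|S|^2)w^2\zeta^2+C\ep^2\int_{\Sigma_t\cap\{w>0\}}\zeta^2.
\end{multline*}
Because $w\le\lambda\kappa\le\lambda$, we have $(1+|S|^2)w^2\le\lambda(\kappa+|S|^2)w$. We fix
\[
\lambda=\min\{\eta,\,2\theta/(C_1+1)\}.
\]
The term containing $C_1$ is then absorbed, and $(1+|S|^2)w^2\zeta^2$ remains on the left.

Cover $\R^{N+1}\times[0,t_0]$ by a lattice of unit cylinders and sum the exponentially decaying weights. This gives
\[
\int_0^{t_0}\!\!\int_{\Sigma_t\cap\{w>0\}}\zeta^2\le C\mu(k).
\]
Consequently, $y=w\zeta$ satisfies
\begin{equation}\label{energy}
\sup_{t\le t_0}\int_{\Sigma_t}y^2+\int_0^{t_0}\!\!\int_{\Sigma_t}\bigl(|\nabla y|^2+|S|^2y^2\bigr)\le C\ep^2\mu(k).
\end{equation}

\smallskip
\emph{5. Iteration.} Apply \eqref{MS} to $y^2$ and use the Cauchy--Schwarz inequality:
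\[
\int_{\Sigma_t}y^{2q}\le C\Bigl(\int_{\Sigma_t}y^2\Bigr)^{q/2}\Bigl(\int_{\Sigma_t}\bigl(|\nabla y|^2+|S|^2y^2\bigr)\Bigr)^{q/2}.
\]
Since $q\le2$ and $|I|\le1$, H\"older's inequality and \eqref{energy} give
\[
\int_I\int_{\Sigma_t}y^{2q}\le C\bigl(\ep^2\mu(k)\bigr)^q.
\]
On $B(X_0,1)\times I$ we have $\zeta\ge e^{-3}$. Taking the supremum over $X_0$ and $I$, we obtain
\[
\mu(l)\le\Bigl(\frac{C_2\ep}{l-k}\Bigr)^{2q}\mu(k)^q\quad\text{for }l>k\ge0.
\]
Let $k_i=C_3\ep(1-2^{-i})$. If $C_3$ is large in terms of $C_2$, $q$ and the constant in \eqref{area}, induction gives
\[
\mu(k_i)\le2^{-2qi/(q-1)}\mu(0).
\]
Hence $\mu(C_3\ep)=0$. Since $f$ is continuous and independent of $z$, we conclude that $f\ge-C_3\ep$ on $[0,\tau]$.

Finally, take $K=\max\{1,2C_0/\theta,2C_3/\lambda\}$, and take $\ep_0$ with $K\ep_0\le\min\{1,\theta^2/(4C_0^2)\}$. Then \eqref{choice} holds and $C_3\ep\le\lambda\kappa/2$, as required in Step 1.
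\end{proof}

\section{Stability Estimates and Properties of Fronts}

We turn to the local problem
\begin{equation}\label{loc}
\left\{\begin{aligned}
&u_t=c(x,t)\psi(Du)+\gamma\tr\bigl(A(Du)D^2u\bigr)&&\text{in }\R^N\times(0,T),\\
&u(\cdot,0)=u_0&&\text{in }\R^N,
\end{aligned}\right.
\end{equation}
under (A1), (A2). By a \emph{force} we mean a bounded measurable function $c$ which is Lipschitz continuous in $x$, uniformly in $t$. Solutions are bounded continuous $L^1$-viscosity solutions. For continuous $c$ they are ordinary viscosity solutions.

We use the following standard facts, for Lipschitz initial data which are constant outside a ball $B(0,R_0)$. See \cite{G,GGIS} for continuous forces and \cite{N,Bo,B,BCLM3} for measurable ones. The same theory underlies \cite[Sections 4 and 5]{BLM}.
\begin{itemize}
\item[(L1)] Problem \eqref{loc} has a unique solution $u$, and the comparison principle holds. If $\vartheta$ is Lipschitz and nondecreasing, then $\vartheta(u)$ is the solution with datum $\vartheta(u_0)$.
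\item[(L2)] The solution keeps its constant initial value for $|x|\ge R_0+\Lambda\int_0^t\|c(\cdot,s)\|_\infty\,ds$. Its modulus of continuity depends on $c$ only through $\|c\|_\infty$ and $\|Dc\|_\infty$.
\item[(L3)] If $c$ and $u_0$ are mollified, the corresponding solutions converge locally uniformly to $u$.
\end{itemize}

From now on we assume that $\{u_0=0\}\ne\emptyset$ and that the following hold.
\begin{itemize}
\item[(I1)] $u_0$ is Lipschitz continuous, $|u_0|\le1$, and $u_0=-1$ outside $B(0,R_0)$.
\item[(I2)] There exist $\delta_0\in(0,1)$, $\eta_0>0$ and $\nu\in C_c^\infty(\R^N,\R^N)$ with $|\nu|\le1$ such that $\nu\cdot Du_0\ge\eta_0$ a.e.\ in $\{|u_0|<\delta_0\}$.
\end{itemize}

\begin{rem}
The hypothesis in \cite{BLM} is that $u_0(x+\lambda\nu(x))\ge u_0(x)+\lambda\eta_0$ on $\{|u_0|\le\delta_0\}$ for small $\lambda>0$, with $\nu$ continuous. It implies (I2) with another $\eta_0$: differentiate at $\lambda=0$, approximate $\nu$ uniformly on this compact set, and normalize.
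\end{rem}

Fix $\uc>0$ and $L\ge0$. Let $\cC$ be the set of forces with $\uc\le c\le\Lambda\uc$ and $|Dc|\le L$. Put
\[
R_T=R_0+\Lambda^2\uc T,\qquad\omega=\max\bigl\{L/\uc,\ \|D\nu\|_\infty,\ \|D^2\nu\|_\infty^{1/2}\bigr\}.
\]

\begin{thm}[Key Estimate]\label{key}
There exists $\ep_*>0$, depending only on $N$, $\Lambda$ and $\eta_0/\|Du_0\|_\infty$, such that the following holds whenever
\begin{equation}\label{small}
0\le\gamma\omega\le\ep_*\uc.
\end{equation}
Let $c^0,c^1$ both belong to $\cC$, or both to $-\cC$, and let $u^0,u^1$ be the corresponding solutions of \eqref{loc}. For $r^0,r^1\in[-\delta_0/4,\delta_0/4]$ and $\sigma>0$, set
\[
\chi^i=\one_{\{u^i\ge r^i\}},\qquad d(t)=\sigma+|r^1-r^0|+\int_0^t\|(c^1-c^0)(\cdot,s)\|_\infty\,ds.
\]
Then, for every $\tau\in(0,T]$ and every nonnegative $\zeta\in C^1(\R^N\times[0,\tau])$,
\begin{multline}\label{keyineq}
\int_0^\tau\!\!\int_{\R^N}\frac{|\chi^1-\chi^0|}{d(t)}\,\zeta\,dx\,dt\\
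\le M_1\Bigl(\int_{\R^N}\zeta(x,\tau)\,dx+\int_0^\tau\!\!\int_{\R^N}\bigl(\zeta+|\zeta_t|+|D\zeta|\bigr)\,dx\,dt\Bigr),
\end{multline}
where $M_1$ depends only on $N,\Lambda,\uc,\omega,T,\eta_0$ and $\|Du_0\|_\infty$.
\end{thm}

\begin{cor}[Non-Fattening]\label{nonfat}
Assume \eqref{small}. There is $M_2$ such that, for every $c\in\cC\cup(-\cC)$, the solution of \eqref{loc} satisfies
\[
\bigl|\{(x,t)\in\R^N\times(0,T):|u(x,t)|<r\}\bigr|\le M_2r\quad\text{for }0<r\le\delta_0/4.
\]
In particular, $|\{u(\cdot,t)=0\}|=0$ for almost every $t$.
\end{cor}

To pass from almost every time to every time we use an extra assumption, which holds for the law \eqref{law} with $\gamma>0$.
\begin{itemize}
\item[(A3)] $\gamma>0$, and $A=\psi D^2\Phi$ for some $\Phi\in C^2(\R^N\setminus\{0\})$ which is positively homogeneous of degree $1$.
\end{itemize}
The next two lemmas are proved in the Appendix.

\begin{lem}\label{cont}
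Assume {\rm(A3)}. For any force $c$, the solution of \eqref{loc} is such that $t\mapsto|\{u(\cdot,t)=0\}|$ is continuous on $[0,T]$.
\end{lem}

\begin{lem}\label{lift}
There exist $\Lambda'=\Lambda'(N,\Lambda)\ge\Lambda$ and smooth $\Psi_j,\cA_j$ on $\R^{N+1}\setminus\{0\}$ which satisfy {\rm(A1), (A2)} with constant $\Lambda'$ and converge uniformly on the unit sphere. Their limits $\Psi,\cA$ are such that $\Psi(p,0)=\psi(p)$ and the upper left $N\times N$ block of $\cA(p,0)$ is $A(p)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{key}]
Set $L_0=\|Du_0\|_\infty$, so that $L_0\ge\eta_0$, and set
\[
\eta=\frac{\eta_0}{12L_0},\qquad\lambda_0=\min\Bigl\{\frac{\eta_0}{4},\frac{\eta}{\Lambda'}\Bigr\}.
\]
Let $\ep_*=\ep_0$ and $a(t)$ be given by Theorem \ref{trans} for $N,\Lambda',\eta$.

\smallskip
\emph{1. Reductions.} By a cutoff argument we may assume that $\zeta$ has compact support. Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-\delta_0/2]$ and to $1$ on $[\delta_0/2,\infty)$. It suffices to prove \eqref{keyineq} with $\vartheta(u^i-r^i)$ in place of $\chi^i$ for every such $\vartheta$, since we can then let $\vartheta\to\one_{[0,\infty)}$ pointwise.

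In this form, negative forces reduce to positive ones. Indeed, change the signs of $u^i,c^i,r^i,\nu$, and replace $\psi(p)$, $A(p)$, $\vartheta(r)$ by $\psi(-p)$, $A(-p)$, $1-\vartheta(-r)$. The value of $u_0$ at infinity plays no role below. We therefore take $c^0,c^1\in\cC$.

Extend both forces by $\uc$ for $t\notin[0,T]$ and mollify them in $(x,t)$. They remain in $\cC$, and the upper limit of the corresponding functions $d(t)$ is at most the original $d(t)$. Mollify $u_0$ as well. By (L3) and Fatou's lemma, we may assume that $c^0,c^1,u_0$ are regular, that $|Du_0|\le L_0$, and that
\begin{equation}\label{smoothI2}
\nu\cdot Du_0\ge\eta_0/2\quad\text{in }\{|u_0|\le3\delta_0/4\}.
\end{equation}

\smallskip
\emph{2. Approximation by graphs.} For $s\in[0,1]$, let $c^s=(1-s)c^0+sc^1$ and $r^s=(1-s)r^0+sr^1$. Put $\gamma_j=\gamma$ if $\gamma>0$, and $\gamma_j=\ep_*\uc/(j\omega)$ if $\gamma=0$. Let $U=v^s_j-z/j$ solve \eqref{graph} with coefficients $c^s,\Psi_j,\cA_j,\gamma_j$ and with
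\[
v^s_j(\cdot,0)=\vartheta(u_0-r^s).
\]
This is a quasilinear equation for $v_j^s$ with smooth coefficients, and it is uniformly parabolic for bounded gradients. The derivative of $v^s_j$ in $x_k$ solves the linearized equation with right-hand side $c^s_{x_k}\Psi_j(DU)$. So the maximum principle and Gronwall's lemma bound the gradient. The classical theory \cite{LSU} then gives a unique regular solution on $[0,T]$, which depends smoothly on $s$. By comparison,
\[
0\le v^s_j\le1+Ct/j,\qquad|v^s_j(\cdot,t)-v^s_j(\cdot,0)|\le Ct,
\]
with $C$ independent of $j$.

By Lemma \ref{lift}, the right-hand sides of these equations converge to that of \eqref{loc} locally uniformly in $\{Dv\ne0\}$. They are bounded by $C(|Dv|+|D^2v|+1/j)$. Where the gradient of a test function vanishes, it is enough to consider the case in which its Hessian vanishes too \cite{BG,G}. Hence the half-relaxed limits of $v^s_j$ are a subsolution and a supersolution of the limit equation. By comparison and (L1),
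\begin{equation}\label{conv}
v^i_j\to\vartheta(u^i-r^i)\quad\text{locally uniformly, for }i=0,1.
\end{equation}

\smallskip
\emph{3. Use of transversality.} Fix $t_1\in(0,T]$. We apply Theorem \ref{trans} on $[0,t_1]$, with the vector field $(\nu,-1)$ and with
\[
g=\frac{\lambda_0\,\partial_sv^s_j}{d(t_1)},\qquad h=\frac{\lambda_0(c^1-c^0)}{d(t_1)}.
\]
Differentiating the equation in $s$ gives $\cL g=h\Psi_j(DU)$. Also $\Lambda'\int_0^{t_1}\|h\|_\infty\,dt\le\eta$. At $t=0$, writing $\vartheta'$ for $\vartheta'(u_0-r^s)$, we get from \eqref{smoothI2} that
\[
|g|+3\eta|DU|\le(\lambda_0+3\eta L_0)\vartheta'+\frac1j\le\frac{\eta_0}{2}\vartheta'+\frac1j\le(\nu,-1)\cdot DU.
\]
So \eqref{transineq} holds at time $t_1$. As $t_1$ is arbitrary,
\[
\frac{\lambda_0|\partial_sv^s_j|}{d(t)}\le a(t)\partial_tv^s_j+\nu\cdot Dv^s_j+\frac1j\quad\text{in }\R^N\times(0,T].
\]
Integrate in $s$ and put $\bar v_j=\int_0^1v^s_j\,ds$. Then multiply by $\zeta$ and integrate by parts. Since $a(0)=0$, we find
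\begin{multline*}
\lambda_0\int_0^\tau\!\!\int\frac{|v^1_j-v^0_j|}{d(t)}\,\zeta
\le a(\tau)\int(\bar v_j\zeta)(\cdot,\tau)\\
-\int_0^\tau\!\!\int\bar v_j\bigl((a\zeta)_t+\Div(\zeta\nu)\bigr)+\frac1j\int_0^\tau\!\!\int\zeta.
\end{multline*}
Let $j\to\infty$, using \eqref{conv} and $0\le\bar v_j\le1+CT/j$. The estimate follows, with
\[
M_1=\lambda_0^{-1}\bigl(1+N\omega+a(T)+a'(T)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonfat}]
By (L2), $u=-1$ for $|x|\ge R_T$. In \eqref{keyineq} take $c^0=c^1=c$, $r^0=-r$ and $r^1=r$. Take for $\zeta$ a cutoff function of $x$ equal to $1$ on $B(0,R_T)$, and let $\sigma\to0$.
\end{proof}

\section{Uniqueness of Solutions of Nonlocal Equations}

Let $\cX$ be the set of measurable functions $\chi:\R^N\times(0,T)\to[0,1]$ with bounded support. We suppose that a force $c[\chi]$ is given for each $\chi\in\cX$, and we make the following assumptions.
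\begin{itemize}
\item[(H1)] $|c[\chi]|\le\Lambda\uc$ and $|Dc[\chi]|\le L$ for all $\chi\in\cX$.
\item[(H2)] There is $C_H$ such that, for all $\chi^0,\chi^1\in\cX$, almost every $t$ and all $x$,
\begin{multline*}
\bigl|c[\chi^1]-c[\chi^0]\bigr|(x,t)\le C_H\int_{\R^N}|\chi^1-\chi^0|(y,t)\,dy\\
+C_H\int_0^t\!\!\int_{\R^N}G(x-y,t-s)|\chi^1-\chi^0|(y,s)\,dy\,ds.
\end{multline*}
\end{itemize}
The two terms in (H2) correspond to the alternatives (H5-(i)) and (H5-(ii)) of \cite{BLM}. Assumption (H2) implies that $c[\chi]$ on a time interval $(0,\tau)$ depends only on the restriction of $\chi$ to that interval.

The notion of solution is that of \cite{BCLM1,BLM}.

\begin{defn}[Weak and Classical Solutions]
A function $u$ is a weak solution of \eqref{NL} if it solves \eqref{loc} with $c=c[\chi]$ for some $\chi\in\cX$ such that
\[
\one_{\{u>0\}}\le\chi\le\one_{\{u\ge0\}}\quad\text{a.e.}
\]
It is classical if, in addition, $|\{u(\cdot,t)=0\}|=0$ for almost every $t$.
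\end{defn}

We can now state the main result.

\begin{thm}[Uniqueness of Solutions for Long Times]\label{main}
Assume {\rm(A1), (A2), (I1), (I2), (H1), (H2)} and \eqref{small}.
\begin{itemize}
\item[(i)] Suppose that $c[\chi]\ge\uc$ for all $\chi\in\cX$, or that $c[\chi]\le-\uc$ for all $\chi\in\cX$. Then \eqref{NL} has exactly one weak solution in $\R^N\times[0,T]$, and it is classical.
\item[(ii)] Suppose instead that {\rm(A3)} holds. Let $(u,\chi)$ be a weak solution and let $T^*\in(0,T]$. Assume that, for some $r>0$ and one fixed choice of sign,
\[
\pm c[\chi]\ge\uc+r\quad\text{a.e.\ in }\{|u|<r\}\cap\{t<T^*\}.
\]
Then $u$ is classical on $[0,T^*]$, and every weak solution coincides with $u$ on $\R^N\times[0,T^*]$.
\end{itemize}
\end{thm}

\begin{rem}
Condition \eqref{small} involves neither $T$ nor $C_H$. If the hypotheses of (i) hold for every $T$ with the same $\Lambda,\uc,L$, then the solution exists and is unique on $[0,\infty)$.
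\end{rem}

The two nonlocal terms are handled by the following lemma.

\begin{lem}\label{nonloc}
In the setting of Theorem \ref{key}, with $r^0=r^1=0$, we have
\begin{gather}
\int_0^T\frac{\|(\chi^1-\chi^0)(\cdot,t)\|_{L^1}}{d(t)}\,dt\le M_3,\label{vol}\\
\int_0^t\!\!\int_{\R^N}G(x-y,t-s)|\chi^1-\chi^0|(y,s)\,dy\,ds\le M_3\,d(t)\log\Bigl(e+\frac1{d(t)}\Bigr)\label{heat}
\end{gather}
for all $(x,t)$, where $M_3$ does not depend on $\sigma,c^0,c^1$.
\end{lem}

\begin{proof}
For \eqref{vol}, take in \eqref{keyineq} a cutoff function of $x$ equal to $1$ on $B(0,R_T)$.

For \eqref{heat}, put $h=d(t)$. The times $s>t-h$ contribute at most $h$, so we may assume that $t>h$. Apply \eqref{keyineq} with $\tau=t-h$ and $\zeta(y,s)=G(x-y,t-s)$. We have $d(s)\le h$ for $s\le t$, and
\[
\|G(\cdot,s)\|_{L^1}=1,\quad\|DG(\cdot,s)\|_{L^1}\le Cs^{-1/2},\quad\|G_t(\cdot,s)\|_{L^1}\le Cs^{-1}.
\]
Hence the times $s<t-h$ contribute at most $Ch\bigl(1+\log(T/h)\bigr)$.
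\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{1. Uniqueness in {\rm(i)}.} Let $(u^0,\chi^0)$ and $(u^1,\chi^1)$ be weak solutions, and put $c^i=c[\chi^i]$. By Corollary \ref{nonfat}, both are classical and $\chi^i=\one_{\{u^i\ge0\}}$ a.e. Let
\[
d(t)=\sigma+\int_0^t\|(c^1-c^0)(\cdot,s)\|_\infty\,ds.
\]
By (H2) and \eqref{heat}, for almost every $t$,
\[
d'\le k(t)\,d\log\Bigl(e+\frac1d\Bigr),\qquad k(t)=C_H\Bigl(\frac{\|(\chi^1-\chi^0)(\cdot,t)\|_{L^1}}{d(t)}+M_3\Bigr).
\]
We conclude by Osgood's argument. The number $\delta=d(T)-\sigma$ does not depend on $\sigma$, and \eqref{vol} gives
\[
\int_\sigma^{\sigma+\delta}\frac{dy}{y\log(e+1/y)}\le C_HM_3(1+T).
\]
If $\delta>0$, the left-hand side tends to infinity as $\sigma\to0$. So $\delta=0$. Thus $c^0=c^1$ a.e., and $u^0=u^1$ by (L1).

\smallskip
\emph{2. Existence in {\rm(i)}.} Let $\cX_0$ consist of the $\chi\in\cX$ which vanish for $|x|>R_T$. It is a closed convex subset of $L^1(\R^N\times(0,T))$. Let $u[\chi]$ solve \eqref{loc} with force $c[\chi]$. By (L2), the map $\Theta(\chi)=\one_{\{u[\chi]\ge0\}}$ sends $\cX_0$ into itself.

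By \eqref{vol} and (H2), for every $h\in(0,1)$,
\begin{align*}
\|\Theta(\chi^1)-\Theta(\chi^0)\|_{L^1}&\le M_3\int_0^T\bigl\|(c[\chi^1]-c[\chi^0])(\cdot,t)\bigr\|_\infty\,dt\\
&\le C\bigl(h+h^{-N/2}\|\chi^1-\chi^0\|_{L^1}\bigr).
\end{align*}
So $\Theta$ is continuous. By (L2), any sequence $u[\chi_n]$ has a uniformly convergent subsequence. If $\|u[\chi_n]-u[\chi_l]\|_\infty<r\le\delta_0/4$, then Corollary \ref{nonfat} gives $\|\Theta(\chi_n)-\Theta(\chi_l)\|_{L^1}\le M_2r$. So $\Theta(\cX_0)$ is relatively compact. Schauder's theorem provides a fixed point $\chi$, and $u[\chi]$ is a weak solution.

\smallskip
\emph{3. Truncation of the force.} We prove (ii) for the sign $+$, the other case being symmetric. The forces $\tilde c[\chi]=\max\{c[\chi],\uc\}$ satisfy the hypotheses of (i).

Suppose that $(u',\chi')$ is a weak solution of \eqref{NL}, and that $c[\chi']\ge\uc$ a.e.\ in $\{|u'|<\rho\}\cap\{t<\tau\}$ for some $\rho,\tau>0$. Let $\tilde u$ solve \eqref{loc} with force $\tilde c[\chi']$, and let $\vartheta$ be the truncation at the levels $\pm\rho/2$. For $t<\tau$, the function $\vartheta(u')$ solves the equation with force $\tilde c[\chi']$. Indeed, the two forces agree in $\{|u'|<\rho\}$, and $\vartheta(u')$ is locally constant in $\{|u'|>\rho/2\}$. By (L1), $\vartheta(u')=\vartheta(\tilde u)$ up to time $\tau$.

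Therefore $(\tilde u,\chi')$ is a weak solution on $[0,\tau]$ of the problem with forces $\tilde c[\cdot]$. By (i), $u'$ is classical on $[0,\tau]$, and $\chi'$ is the same a.e.\ on $(0,\tau)$ for all such solutions.

\smallskip
\emph{4. End of the proof of {\rm(ii)}.} Step 3 applies to $(u,\chi)$ with $\tau=T^*$, so $u$ is classical on $[0,T^*]$. By Lemma \ref{cont}, $|\{u(\cdot,t)=0\}|=0$ for every $t\le T^*$.

Let $(u',\chi')$ be any weak solution. Let $t_0$ be the largest time in $[0,T^*]$ such that $u=u'$ on $[0,t_0]$, and suppose that $t_0<T^*$. Then $\chi=\chi'$ a.e.\ for $t<t_0$. Let $\varpi$ be a common modulus of continuity of $u$ and $u'$. For almost every $t>t_0$, the functions $\chi(\cdot,t)$ and $\chi'(\cdot,t)$ agree a.e.\ outside
\[
E_t=\{|u(\cdot,t_0)|\le\varpi(t-t_0)\}.
\]
As $t\downarrow t_0$, we have $|E_t|\to|\{u(\cdot,t_0)=0\}|=0$. By (H2),
\[
\bigl\|(c[\chi']-c[\chi])(\cdot,t)\bigr\|_\infty\le C_H\bigl(|E_t|+t-t_0\bigr)\quad\text{for a.e. }t>t_0.
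\]
So there is $\tau\in(t_0,T^*]$ such that $|c[\chi']-c[\chi]|\le r$ a.e.\ and $|u'-u|\le r/2$ for $t<\tau$. Step 3 now applies to $(u',\chi')$ with $\rho=r/2$. It gives $\chi'=\chi$ a.e.\ for $t<\tau$, hence $u'=u$ on $[0,\tau]$. This contradicts the choice of $t_0$.
\end{proof}

\section{Applications}

In this section $u_0$ is any function satisfying (I1) and (I2). The constant $\Lambda$ may be enlarged so that (H1) holds.

\subsection{Dislocation Type Equations}

Consider \eqref{law} with $H=\Div_{\Gamma_t}D\Phi_0(n)$, where the surface energy $\Phi_0$ is positively homogeneous of degree $1$, and with
\[
c[\chi](x,t)=\bigl(c_0(\cdot,t)*\chi(\cdot,t)\bigr)(x)+c_1(x,t).
\]
As computed in \cite[Section 5.1]{BLM}, the level set equation is \eqref{NL} with
\[
\psi(p)=|p|M(-p/|p|),\qquad\Phi(p)=\Phi_0(-p),\qquad A=\psi D^2\Phi.
\]
As in that paper, we assume that $D^2\Phi$ is Lipschitz on the unit sphere and that, for all $(x,t)$,
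\begin{gather*}
\|c_0(\cdot,t)\|_{L^1}+|c_0(x,t)|+|c_1(x,t)|\le M_c,\\
\|Dc_0(\cdot,t)\|_{L^1}\le L_c,\qquad|Dc_1(x,t)|\le L_c.
\end{gather*}
In addition, we assume that $M>0$, that $\psi$ is convex, and that $D^2\Phi(p)$ is positive definite on $p^\perp$.

\begin{thm}
Under these assumptions, \eqref{NL} has exactly one weak solution on $[0,T]$, and it is classical, in each of the following cases.
\begin{itemize}
\item[(i)] We have $c_1(x,t)-\|c_0(\cdot,t)\|_{L^1}\ge\uc>0$, and $0\le\gamma\le\bar\gamma$.
\item[(ii)] The coefficient $\gamma\ge0$ is arbitrary, and $c_1$ is replaced by $c_1+s$ for a constant stress $s$ with $|s|\ge s_0(\gamma)$.
\end{itemize}
The thresholds $\bar\gamma>0$ and $s_0(\gamma)<\infty$ depend only on $N,M,\Phi,M_c,L_c,u_0$ and, in {\rm(i)}, on $\uc$. They do not depend on $T$.
\end{thm}

\begin{proof}
Assumptions (A1) and (A2) hold for some $\Lambda\ge2$. Moreover $|c[\chi]|\le M_c$, $|Dc[\chi]|\le2L_c$, and (H2) holds with $C_H=M_c$. In case (i), $c[\chi]\ge\uc$, and \eqref{small} holds for small $\gamma$.

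In case (ii), let $|s|>3M_c$ and $\uc=|s|-M_c$. The force has the sign of $s$, and its absolute value lies in $[\uc,2\uc]$. As $|s|\to\infty$, the constant $\ep_*$ is fixed and $\omega$ stays bounded. So \eqref{small} holds for large $|s|$. Theorem \ref{main}(i) applies in both cases.
\end{proof}

\subsection{A FitzHugh--Nagumo Type System}

We next consider
\begin{equation}\label{FN}
\left\{\begin{aligned}
&u_t=\Bigl(\alpha(v)+\gamma\Div\frac{Du}{|Du|}\Bigr)|Du|,\\
&v_t-\Delta v=g^+(v)\one_{\{u\ge0\}}+g^-(v)(1-\one_{\{u\ge0\}}),
\end{aligned}\right.
\end{equation}
with initial data $(u_0,v_0)$. We assume that $\alpha$, $g^\pm$ and $v_0$ are bounded and Lipschitz continuous.

\begin{thm}
For all $\uc,T>0$ there is $\bar\gamma>0$ such that the following hold for $0<\gamma\le\bar\gamma$.
\begin{itemize}
\item[(i)] If $|\alpha|\ge\uc$ on $\R$, then \eqref{FN} has exactly one weak solution on $[0,T]$, and it is classical.
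\item[(ii)] Let $\alpha$ be of arbitrary sign and let $T^*\le T$. Suppose that a weak solution satisfies $\alpha(v)>\uc$ on $\{u=0\}\cap\{t\le T^*\}$, or $\alpha(v)<-\uc$ on this set. Then it is classical and unique on $[0,T^*]$.
\end{itemize}
\end{thm}

\begin{proof}
Let $v[\chi]$ be the bounded solution of the second equation with $\chi$ in place of $\one_{\{u\ge0\}}$, and let $c[\chi]=\alpha(v[\chi])$. Duhamel's formula shows that $v[\chi]$ is continuous and that $|Dv[\chi]|\le\|Dv_0\|_\infty+C\sqrt T$. This gives (H1).

The difference $w=v[\chi^1]-v[\chi^0]$ vanishes at $t=0$ and satisfies
\[
|w_t-\Delta w|\le C|w|+C|\chi^1-\chi^0|.
\]
Hence $|w|$ is bounded by $Ce^{CT}$ times the heat potential of $|\chi^1-\chi^0|$. This gives (H2).

Assumptions (A1)--(A3) hold with $\psi=\Phi=|\cdot|$, and we choose $\bar\gamma$ from \eqref{small}. In case (ii), the number $r$ required by Theorem \ref{main}(ii) exists by continuity and compactness. Both claims now follow from Theorem \ref{main}.
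\end{proof}

\subsection{Nonlocal Equations with Volume-Dependent Terms}

Our third application is
\begin{equation}\label{volume}
u_t=\Bigl(\beta\bigl(|\{u(\cdot,t)\ge0\}|\bigr)+\gamma\Div\frac{Du}{|Du|}\Bigr)|Du|.
\end{equation}
For $\beta\ge0$ and small $\gamma$, uniqueness on $[0,T]$ is proved in \cite[Section 5.3]{BLM} when the initial set is star-shaped with respect to a ball. For $\beta>0$ no condition on the shape is needed.

\begin{thm}
Let $\beta$ be locally Lipschitz on $[0,\infty)$, with $0<\beta(r)\le L_1+L_2r^{1/N}$. For every $T$ there is $\bar\gamma>0$ such that, for $0\le\gamma\le\bar\gamma$, equation \eqref{volume} has exactly one weak solution on $[0,T]$ with datum $u_0$, and it is classical. If $0<\inf\beta\le\sup\beta<\infty$, then $\bar\gamma$ does not depend on $T$.
\end{thm}

\begin{proof}
By (L2), a weak solution equals $-1$ outside $B(0,R(t))$, where $R(0)=R_0$ and $R'\le C(1+R)$. So $\int\chi(x,t)\,dx\le m_T$, with $m_T$ depending only on $N,R_0,L_1,L_2,T$. The same bound holds if $\beta(r)$ is replaced by $\beta(\min\{r,m_T\})$. Hence this replacement does not change the set of weak solutions.

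The new function is Lipschitz and lies between two positive constants. Theorem \ref{main}(i) applies with $L=0$. Condition \eqref{small} depends on $\beta$ only through these two constants, which proves the last claim.
\end{proof}

\subsection{Non-uniqueness for a Positive Force}

The example in \cite{BCLM1}, in which $\gamma=0$, shows that a sign condition is needed in Theorem \ref{main}(i). The same mechanism, applied to the example of \cite{BP}, shows that \eqref{small} cannot be omitted either.

\begin{prop}\label{counter}
Let $N=2$, $\psi(p)=|p|$, $A(p)=\Pi_p$ and $\gamma=1$. There exist $T$, $u_0$ and $c[\cdot]$ satisfying {\rm(I1), (I2), (H1), (H2)} and $1/2\le c[\chi]\le1$, for which \eqref{NL} has a continuum of weak solutions.
\end{prop}

\begin{proof}
By \cite{BP} (see also \cite[Section 1]{BLM}), there is a smooth compact initial front such that the solution of \eqref{loc} with $c\equiv1$ vanishes on a disc $B(x_0,2\rho)$ at some time $t_1>0$. This property does not depend on the function chosen to represent the front and the region it encloses. We choose $u_0$ satisfying (I1) and (I2), and such that $\{u_0>-1/2\}$ is a disc of radius $R_1>2$.

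Comparison with shrinking discs gives $T>t_1$ with the following property. For any force $c(t)\in[1/2,1]$ equal to $1$ on $[0,t_1]$, the solution vanishes on $B(x_0,\rho)\times[t_1,T]$. Define
\[
b(t)=\frac{(t-t_1)_+}{2T},\qquad c[\chi](t)=1-\frac{b(t)}{\pi\rho^2}\int_{B(x_0,\rho)}\chi(y,t)\,dy.
\]
For $\lambda\in[0,1]$, let $u^\lambda$ solve \eqref{loc} with force $1-\lambda b(t)$, and put
\[
\chi^\lambda=\one_{\{u^\lambda>0\}}+\lambda\one_{\{u^\lambda=0\}}.
\]
Then $c[\chi^\lambda]=1-\lambda b$, so $u^\lambda$ is a weak solution. The set $\{u^\lambda(\cdot,t)>-1/2\}$ is a disc whose radius solves $R'=1-\lambda b-1/R$ with $R(0)=R_1$. Hence the functions $u^\lambda$ are pairwise distinct.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{cont}]
By (A1)--(A3),
\[
\Lambda^{-2}\Pi_p/|p|\le D^2\Phi(p)\le\Lambda^2\Pi_p/|p|.
\]
So $\Phi-\Lambda^{-2}|\cdot|$ is convex. After subtracting a linear function from $\Phi$, we may assume that $\Phi\ge\Lambda^{-2}|\cdot|\ge\Lambda^{-3}\psi$.

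Let $\psi_j$ and $\Phi_j$ be the convolutions of $\psi$ and $\Phi$ with $G(\cdot,j^{-2})$. Since $N\ge2$, the matrix $D^2\Phi_j$ is positive definite, and
\begin{gather*}
0<\psi_j\le C\Phi_j\le C'(|p|+1/j),\\
|D\Phi_j|\le C,\qquad|D^2\Phi_j|\le C(|p|+1/j)^{-1}.
\end{gather*}
Thus $\psi_jD^2\Phi_j$ is uniformly bounded, and it tends to $A$ locally uniformly off the origin.

Take $\vartheta$ as in the proof of Theorem \ref{key}, and mollify $c$ and $u_0$ so that \eqref{smoothI2} holds. Let $v$ be the regular solution of
\[
v_t=\psi_j(Dv)\bigl(c+\gamma\Div D\Phi_j(Dv)\bigr),\qquad v(\cdot,0)=\vartheta(u_0).
\]
As in Step 2 of that proof, $v$ exists and tends to $\vartheta(u)$ as $j\to\infty$. The constants below may depend on $\gamma$, but not on $j$, $\vartheta$ or the mollification.

Let $\zeta(x)=\exp(-\sqrt{1+|x|^2})$ and $\mathcal E(t)=\int\zeta\,\Phi_j(Dv)\,dx$. Then
\begin{align*}
\mathcal E'&=-\frac1\gamma\int\zeta v_t\Bigl(\frac{v_t}{\psi_j(Dv)}-c\Bigr)-\int v_t\,D\zeta\cdot D\Phi_j(Dv)\\
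&\le-\frac1{2\gamma}\int\frac{\zeta v_t^2}{\psi_j(Dv)}+C\mathcal E.
\end{align*}
By \eqref{smoothI2},
\[
\int|D(\vartheta(u_0))|\le C\int\nu\cdot D(\vartheta(u_0))\le C\|\Div\nu\|_{L^1},
\]
so $\mathcal E(0)\le C$. Gronwall's lemma bounds both $\sup_t\mathcal E$ and $\iint\zeta v_t^2/\psi_j(Dv)$. The Cauchy--Schwarz inequality then gives
\[
\int\zeta\,|v(\cdot,t)-v(\cdot,s)|\,dx\le C|t-s|^{1/2}.
\]
Let $j\to\infty$ and remove the mollification by (L3). Then let $\vartheta$ tend pointwise to $\one_{(0,\infty)}$, and separately to $\one_{[0,\infty)}$. Since $u=-1$ outside a fixed ball, both $\one_{\{u(\cdot,t)>0\}}$ and $\one_{\{u(\cdot,t)\ge0\}}$ are continuous in $t$ with values in $L^1(\R^N)$. So is their difference.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lift}]
For $P=(p,p_{N+1})\ne0$, set
\begin{gather*}
\Psi(P)=\psi(p)+|p_{N+1}|,\\
\cA(P)=\Lambda^{-1}\Pi_P+\frac{|p|^2}{|P|^2}
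\begin{pmatrix}A(p)-\Lambda^{-1}\Pi_p&0\\0&0\end{pmatrix},
\end{gather*}
where the last term is $0$ if $p=0$. That term is nonnegative, bounded and Lipschitz on the unit sphere, and it annihilates $P$. Hence $\Psi$ and $\cA$ satisfy (A1), (A2) with some $\Lambda'(N,\Lambda)$. They have the required values at $p_{N+1}=0$.

Let $\rho_j\ge0$ be a smooth approximate identity on $SO(N+1)$, and put
\[
\Psi_j(P)=\int\Psi(RP)\rho_j(R)\,dR,\qquad\cA_j(P)=\int R^T\cA(RP)R\,\rho_j(R)\,dR.
\]
These functions are smooth off the origin, because the group acts transitively on the sphere. They converge uniformly on the sphere to $\Psi$ and $\cA$. Since $R^T\Pi_{RP}R=\Pi_P$, the averaging preserves (A1) and (A2).
\end{proof}

\end{document}
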